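# Optimal Search Trees with Two-Way Comparisons in Cubic Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a deterministic $O(n^3)$-time algorithm that finds an optimal search tree built from two-way comparisons, for arbitrary weights, query sets and comparison operators. The best previous bound was $O(n^4)$, even when all searches are successful. The main tool is a structure theorem that reduces the number of subproblems from $\Theta(n^3)$ to $O(n^2)$. For polynomially bounded integer weights we also obtain time $O(n^{2.997})$, by a reduction to the $(\min,+)$ matrix product.

## 1. Introduction

An instance of the two-way-comparison search tree problem (2WCST) consists of $n$ ordered keys, a set of possible queries with nonnegative weights, and a set of allowed operators from $\{<,\le,=,\ge,>\}$. The goal is a decision tree that determines the relation of the query to every key and minimizes the weighted number of comparisons.

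For three-way comparisons, Knuth's algorithm [7] takes $O(n^2)$ time. The two-way problem, raised in [8, §6.2.2, ex. 33], is harder because a failed equality test leaves a hole in the interval of possible queries.

### Previous results

- Spuler [10] proposed an $O(n^5)$ algorithm, based on the conjecture that an equality test should always be made to a heaviest remaining key.
- Anderson, Kannan, Karloff and Ladner [3] proved the conjecture and obtained $O(n^4)$ time when every query is a key.
- Chrobak, Golin, Munro and Young [5, Theorem 1] obtained $O(n^4)$ time for the general problem. They simplified the algorithm in [6].
- Atalig, Chrobak, Mousavian, Sgall and Veselý [4] obtained $O(n^3\log(nU))$ time for weights in $[1,U]$, and $O(n^3)$ time for constant $U$. They showed that the quadrangle inequality behind Knuth's speedup fails. They also noted that for some geometrically growing weights no method was known to reduce the number of subproblems to $o(n^3)$.

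To our knowledge these are the best previous bounds.

### New results

**Theorem 1.** *Every 2WCST instance with $n$ keys can be solved deterministically in $O(n^3)$ time. It can also be solved in $O(n^3\log^2 n)$ time and $O(n^2)$ space.*

As in earlier work, arithmetic operations and comparisons on weights have unit cost. Weights may be equal or zero, and their ratios are unrestricted.

**Theorem 2.** *Suppose the $(\min,+)$ product of two $N\times N$ matrices can be computed in $O(N^{3-\delta})$ time, where $0<\delta\le1$. Then 2WCST with weights in $[1,U]$ can be solved in time $O(n^{3-\delta/(1+\delta)}\log^2(nU))$. With the products of [2, 9] this gives:*

1. *deterministic time $O(n^{2.997})$ for nonnegative integer weights bounded by $n^{O(1)}$;*
2. *Las Vegas expected time $O(n^{2.9981}\log^2(nU))$ for real weights in $[1,U]$.*

Theorem 1 does not use fast matrix products.

### Outline

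The known dynamic program has one subproblem for each interval and each number of heaviest keys removed from it. In Section 3 we show that every subproblem we need is solved by taking an optimal tree for an interval *without* holes and deleting some of its initial equality tests. So two numbers per interval suffice.

The resulting recurrence (Section 4) minimizes over both a cut and the number of equality tests preceding it. Direct evaluation would therefore still take $O(n^4)$ time. In Section 5 we perform the second minimization in amortized constant time by Monge matrix searching. Our Monge matrices concern a fixed cut and contain no optimal costs, so the counterexamples of [4] do not apply to them. Section 6 proves Theorem 2.

## 2. Preliminaries

### The model

Group together queries that compare in the same way with every key. This gives $m\le 2n+1$ nonempty classes, specified by the input. We call them *items* and number them $1,\dots,m$ in order. Item $x$ has weight $w(x)$, and $w(S)$ is the total weight of a set $S$. Intervals $[i,j]$ are sets of integers.

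Every allowed comparison that separates some items is of one of two kinds.

- An *equality test* to $x$ separates item $x$ from all others. From now on, a *key* means an item for which this test is available.
- A *cut* at $c$ sends the items $\le c$ left and the others right. Let $\Gamma\subseteq[1,m-1]$ be the set of available cuts.

Sections 2–5 hold for any set of keys and any $\Gamma$. In particular they cover all instances of [5, Theorem 1].

A *tree for* a nonempty set $S$ of items is a binary decision tree in which distinct items of $S$ end at distinct leaves. The weight $w(v)$ of a node, or of its subtree, is the weight of the items of $S$ that reach it. The cost of the tree is
$$\sum_{x\in S}w(x)\,\mathrm{depth}(x)=\sum_{v\text{ internal}}w(v).$$
Let $\mathrm{opt}(S)$ be the minimum cost.

A tree for $[1,m]$ exists exactly when every two non-keys are separated by a cut. We check this in linear time and assume that it holds.

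Following [5], we replace $w(x)$ by $w(x)+x\varepsilon$. For small enough $\varepsilon>0$ the new weights are **positive and distinct**, and a tree optimal for them is optimal for the original weights. An algorithm can treat $\varepsilon$ symbolically with constant overhead, by storing $a+b\varepsilon$ as $(a,b)$ and comparing lexicographically.

With positive weights, every leaf of an optimal tree is reached by exactly one item. Otherwise some reached test could be bypassed, lowering the cost. Also, each subtree of an optimal tree is optimal for the items reaching it.

### Side weights

The next lemma follows from the side-weight argument of Anderson et al. [3]. We include the proof for our model.

**Lemma 3.** *In an optimal tree, let key $x$ reach an internal node $u$, and suppose that the leaf of $x$ is not a child of $u$. Then both children of $u$ have weight at least $w(x)$.*

*Proof.* For an internal node $v$, let $s(v)=w(y)$ if $v$ is an equality test to $y$. If $v$ is a cut, let $s(v)$ be the smaller weight of its two children.

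We first show that $s(u)\ge s(v)$ whenever $v$ is an internal child of $u$. Let $Y$ be the other subtree of $u$. Then $s(u)\ge\min\{w(Y),w(v)\}$ and $w(v)\ge s(v)$, so it suffices to show $w(Y)\ge s(v)$.

Choose a subtree $Z$ of $v$ as follows. If $v$ is an equality test, $Z$ is its yes-leaf. If $v$ is a cut, all items of $Y$ lie on one side of that cut, because $Y$ is a single item or lies entirely to one side of the items reaching $v$. In that case $Z$ is the subtree of $v$ on the opposite side.

In both cases $w(Z)\ge s(v)$, and the test of $v$ would send no item of $Y$ to $Z$. We may therefore perform the test of $v$ first, and the test of $u$ only on the branch not leading to $Z$. This raises $Z$ one level, lowers $Y$ one level, and changes no other leaf depth. By optimality, $w(Y)\ge w(Z)\ge s(v)$.

Now take $u$ and $x$ as in the statement. Replace the test at the parent of the leaf of $x$ by the equality test to $x$. The tree remains optimal, so by monotonicity $s(u)\ge w(x)$. If $u$ is a cut, we are done. If $u$ is an equality test, its yes-child has weight $s(u)$ and its no-child is reached by $x$. ∎

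**Corollary 4** (heaviest first [3, 5]). *In an optimal tree, every equality test can be taken to be to the heaviest key reaching its node.*

*Proof.* Suppose a node tests $y$ and is reached by a heavier key $x$. By Lemma 3, the leaf of $x$ is a child of the node. So only $x$ and $y$ reach the node, and it can test $x$ instead. ∎

### Levels

Let $\kappa_1,\dots,\kappa_k$ be the keys in increasing order of weight. Define the *rank* by $r(\kappa_h)=h$, and $r(x)=0$ for non-keys. For an interval $[i,j]$ and a *level* $h\in[0,k]$, put
$$S(i,j,h)=\{x\in[i,j]:r(x)\le h\},\qquad W(i,j,h)=w(S(i,j,h)),$$
$$E(i,j,h)=\sum_{x\in[i,j],\ r(x)>h}W(i,j,r(x)),\qquad C(i,j)=\mathrm{opt}([i,j]).$$

Thus $E(i,j,h)$ is the cost of the chain of equality tests that removes the keys of rank greater than $h$ from $[i,j]$, heaviest first. If $S(i,j,h)\neq\emptyset$, then
$$C(i,j)\le E(i,j,h)+\mathrm{opt}(S(i,j,h)).\tag{1}$$
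Call $h$ **tight** for $[i,j]$ if $S(i,j,h)\ne\emptyset$ and equality holds in (1).

Level $k$ is always tight. If $h$ is tight, so is every $g\ge h$, because
$$\mathrm{opt}(S(i,j,g))\le E(i,j,h)-E(i,j,g)+\mathrm{opt}(S(i,j,h)).$$
Let $\tau(i,j)$ be the smallest tight level. Then
$$\mathrm{opt}(S(i,j,h))=C(i,j)-E(i,j,h)\qquad\text{for all }h\ge\tau(i,j).\tag{2}$$
So the two numbers $C(i,j)$ and $\tau(i,j)$ determine the optimum at all tight levels. We show next that no other levels are needed.

## 3. Tightness is inherited

The *right spine* of a tree is the path $v_0,\dots,v_\ell$ from the root to a leaf that takes the no-branch at every equality test and the right branch at every cut. For $d>\ell$, put $v_d=v_\ell$.

The next lemma says that the right spine of an optimal tree loses weight at least as fast as a chain of equality tests.

**Lemma 5.** *Let $x_1,\dots,x_t$ be the $t$ heaviest keys of $J=[i,p]$, in decreasing order of weight, and suppose that none of them is $p$. Put*
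$$\Lambda_d=w(J)-\sum_{s=1}^d w(x_s).$$
*Then $J$ has an optimal tree whose right spine satisfies $w(v_d)\le\Lambda_d$ for $0\le d\le t$.*

*Proof.* Let $H=\{x_1,\dots,x_t\}$, and take any optimal tree for $J$.

We first arrange that the item $z$ at $v_\ell$ is not in $H$. Suppose $z\in H$. Then $z\ne p$, so the search for $p$ leaves the spine at some node $v$. Since $p$ is the largest item, it goes right at every cut of the tree. Hence $v$ is the equality test to $p$. So $p$ is a key outside $H$, and $w(p)<w(z)$. By Lemma 3, the leaf of $z$ is a child of $v$. Only $p$ and $z$ reach $v$, so we may test $z$ there instead. The spine now ends at $p\notin H$.

Fix $d\le t$. If $d\ge\ell$, then $w(v_d)\le w(J\setminus H)\le\Lambda_d$. The bound is also immediate if none of $x_1,\dots,x_d$ reaches $v_d$.

In the remaining case $d<\ell$, and there is a smallest $e\le d$ such that $x_e$ reaches $v_d$. Let $Z_1,\dots,Z_d$ be the subtrees hanging off the spine at $v_0,\dots,v_{d-1}$. Since $v_d$ is internal, the leaf of $x_e$ is not a child of any of $v_0,\dots,v_{d-1}$. By Lemma 3, every $Z_s$ has weight at least $w(x_e)$.

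The keys $x_1,\dots,x_{e-1}$ all lie in these subtrees, and they occupy at most $e-1$ of them. At least $d-e+1$ other subtrees remain. Therefore
$$w(J)-w(v_d)=\sum_{s=1}^d w(Z_s)\ \ge\ \sum_{s<e}w(x_s)+(d-e+1)\,w(x_e)\ \ge\ \sum_{s=1}^d w(x_s).\qquad∎$$

**Theorem 6** (inheritance). *Let $h$ be tight for $[i,j]$. Suppose $S(i,j,h)$ has an optimal tree whose root is a cut, splitting it into a left part $L$ and a right part $R$. Let $p=\max L$ and $q=\min R$. Then $h$ is tight for $[i,p]$ and for $[q,j]$.*

*Proof.* By left–right symmetry it suffices to treat $J=[i,p]$. We have $L=S(i,p,h)$.

List $J\setminus L$ as $x_1,\dots,x_t$ and $[p+1,j]\setminus R$ as $y_1,\dots,y_u$, both in decreasing order of weight. Together these are the keys of $[i,j]$ of rank greater than $h$. Since $p\in L$, Lemma 5 applies to $x_1,\dots,x_t$. Let $\Lambda_d$ be as defined there.

For $b\le u$, let $d_b$ be the number of keys $x_s$ heavier than $y_b$. Put $d_{u+1}=t$, so that $d_1\le\dots\le d_{u+1}$. Call the equality tests to $y_1,\dots,y_u$, followed by the cut between $L$ and $R$, the *external tests* $1,\dots,u+1$. The *exit* of external test $b\le u$ is the leaf $y_b$. The exit of test $u+1$ is an optimal tree for $R$.

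*An optimal tree for $[i,j]$.* Let $T$ test all the $x_s$ and $y_b$ in decreasing order of weight, then make the cut, and then use optimal trees for $L$ and $R$. By hypothesis, $T$ is optimal for $[i,j]$.

In $T$, the exit of external test $b$ is rooted at depth $d_b+b$. The items of $J$ that reach this test have total weight $\Lambda_{d_b}$. Let $\beta$ be the contribution of the items of $[p+1,j]$ to the cost of $T$. Then
$$C(i,j)=E(i,p,h)+\mathrm{opt}(L)+\sum_{b=1}^{u+1}\Lambda_{d_b}+\beta.\tag{3}$$

*A competing tree.* Start from the optimal tree for $J$ given by Lemma 5. For $b=1,\dots,u+1$ in turn, insert external test $b$ directly above the original node $v_{d_b}$, below any tests already inserted there. One branch of the new node leads to its exit, and the other continues to $v_{d_b}$. The external tests then occur along the original spine in the order $1,\dots,u+1$.

This is a tree for $[i,j]$. An item of $J$ takes no exit, so it ends at its old leaf. An item greater than $p$ follows the spine at every old test. It therefore meets the external tests in order until it takes its own exit.

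At most $d_b$ old tests lie above external test $b$, so its exit is rooted at depth at most $d_b+b$. Hence the items of $[p+1,j]$ contribute at most $\beta$. The items of $J$ contribute $C(i,p)$ at the old tests, and $w(v_{d_b})\le\Lambda_{d_b}$ at external test $b$. Thus
$$C(i,j)\le C(i,p)+\sum_{b=1}^{u+1}\Lambda_{d_b}+\beta.\tag{4}$$

Comparing (3) and (4) gives $E(i,p,h)+\mathrm{opt}(L)\le C(i,p)$. By (1), $h$ is tight for $[i,p]$. ∎

## 4. A recurrence with $O(m^2)$ states

Call a pair $p<q$ a **link** if some cut in $\Gamma$ separates $p$ from $q$, and $p,q$ are consecutive elements of $S(1,m,h)$ for some level $h$. The levels at which they are consecutive form the interval from
$$\mathrm{lo}(p,q)=\max\{r(p),r(q)\}\qquad\text{to}\qquad \mathrm{hi}(p,q)=\min_{p<x<q}r(x)-1,$$
where $\mathrm{hi}(p,p+1)=k$.

There are **fewer than $2m$ links**. Indeed, there are $m-1$ consecutive pairs at level $k$. Lowering the level by one deletes one item and creates at most one new consecutive pair. The links and their ranges can be listed in $O(m^2)$ time.

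For a link $(p,q)$ with $i\le p<q\le j$, define
$$G(i,p,q,j,h)=E(i,j,h)+W(i,j,h)-E(i,p,h)-E(q,j,h).$$
This quantity does not involve any optimal costs.

The *candidates* for $[i,j]$ are the following pairs (value, level).

- **Type (a):** the pair $(E(i,j,h),\,h)$, for every $h$ with $|S(i,j,h)|=1$.
- **Type (b):** the pair $(C(i,p)+C(q,j)+G(i,p,q,j,h),\,h)$, for every link with $i\le p<q\le j$ and every $h$ with
$$\max\{\mathrm{lo}(p,q),\,\tau(i,p),\,\tau(q,j)\}\le h\le\mathrm{hi}(p,q).\tag{5}$$

**Lemma 7.** *The pair $(C(i,j),\tau(i,j))$ is the lexicographically smallest candidate for $[i,j]$.*

*Proof.* For a candidate of type (b), $S(i,j,h)$ is the disjoint union of $S(i,p,h)$ and $S(q,j,h)$, and an available cut separates these sets. By (2), the candidate's value is
$$E(i,j,h)+W(i,j,h)+\mathrm{opt}(S(i,p,h))+\mathrm{opt}(S(q,j,h)).\tag{6}$$
So, for either type, the value is $E(i,j,h)$ plus the cost of some tree for the nonempty set $S(i,j,h)$. By (1), the value is at least $C(i,j)$, and equality implies that $h$ is tight. Hence no candidate is smaller than $(C(i,j),\tau(i,j))$.

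It remains to show that this pair is a candidate. Let $h=\tau(i,j)$ and $S=S(i,j,h)$. If $|S|=1$, the pair is a candidate of type (a).

Otherwise, consider an optimal tree for $S$. Suppose its root is an equality test. By Corollary 4, we may assume it tests the heaviest key $x$ of $S$. Then level $r(x)-1<h$ is tight, a contradiction.

So the root is a cut. Take $p$ and $q$ as in Theorem 6. They form a link with $\mathrm{lo}(p,q)\le h\le\mathrm{hi}(p,q)$, and Theorem 6 supplies the rest of (5). By (6), this candidate has value $E(i,j,h)+\mathrm{opt}(S)=C(i,j)$. ∎

## 5. Evaluating the recurrence

### A Monge property

Fix a link $(p,q)$ and an index $i\le p$. Write $\mathrm{lo}$ and $\mathrm{hi}$ for the ends of the link's range, and $G_j(h)=G(i,p,q,j,h)$ for $j\ge q$. For every level $h$, put
$$A(h)=W(i,q-1,h),\qquad N(h)=|\{x\in[i,q-1]:r(x)>h\}|.$$
Call a level $h$ with $\mathrm{lo}<h\le\mathrm{hi}$ **active** if $w(\kappa_h)\le A(h)$. Being active does not depend on $j$.

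**Lemma 8.** *Let $\mathrm{lo}<h\le\mathrm{hi}$.*

1. *If $h$ is not active, then $G_j(h-1)\le G_j(h)$ for all $j\ge q$.*
2. *If $h$ is active, $\mathrm{lo}\le h'<h$ and $j>q$, then*
$$G_j(h)-G_{j-1}(h)\le G_j(h')-G_{j-1}(h').$$

*Proof.* (1) We have $w(\kappa_h)>A(h)$, so $\kappa_h\notin[i,q-1]$. If $\kappa_h\notin[q,j]$ as well, then $G_j(h)=G_j(h-1)$. If $\kappa_h\in[q,j]$, the definitions give
$$G_j(h)-G_j(h-1)=-W(i,j,h)+w(\kappa_h)+W(q,j,h)=w(\kappa_h)-A(h)>0.$$

(2) Let $\rho=r(j)$. For $a<j$ and any level $g$,
$$E(a,j,g)-E(a,j-1,g)=w(j)\,\bigl|\{x\in[a,j-1]:r(x)>\max(g,\rho)\}\bigr|+\mathbf 1[\rho>g]\,W(a,j,\rho).$$
Subtract this identity for $a=q$ from the one for $a=i$. Then add $W(i,j,g)-W(i,j-1,g)=\mathbf 1[\rho\le g]\,w(j)$. The result is
$$G_j(g)-G_{j-1}(g)=\begin{cases}w(j)\,(N(g)+1)&\text{if }g\ge\rho,\\[2pt] w(j)\,N(\rho)+A(\rho)&\text{if }g<\rho.\end{cases}\tag{7}$$

Since $N$ is nonincreasing, the claim follows if $\rho\le h'$ or $\rho>h$.

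Suppose $h'<\rho\le h$. Then $j=\kappa_\rho$, and we must show
$$w(j)\,(N(h)+1)\le w(j)\,N(\rho)+A(\rho).$$
This is clear if $N(\rho)>N(h)$. Otherwise no key of $[i,q-1]$ has rank in $[\rho+1,h]$. As $h$ is active, we then have $A(\rho)=A(h)\ge w(\kappa_h)\ge w(j)$, which gives the inequality. ∎

A matrix $M$ is *Monge* if $M[a,b]+M[a',b']\le M[a,b']+M[a',b]$ whenever $a<a'$ and $b<b'$. The SMAWK algorithm [1] finds the leftmost minimum of every row of an $s\times t$ Monge matrix using $O(s+t)$ time and entry evaluations.

**Lemma 9.** *Suppose $E$ and $W$ are tabulated. Fix a link $(p,q)$ and a level $g\in[\mathrm{lo},\mathrm{hi}]$. Let $h^*(i,j)$ be the smallest minimizer of $G(i,p,q,j,h)$ over $h\in[g,\mathrm{hi}]$. For a fixed $i\le p$, the values $h^*(i,j)$ for all $j\ge q$ can be found in $O(m)$ total time. The same holds for a fixed $j\ge q$ and all $i\le p$.*

*Proof.* Fix $i$. By Lemma 8(1), $h^*(i,j)$ is either $g$ or an active level greater than $g$. List these active levels in increasing order, in $O(m)$ time.

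Consider the matrix with entries $G_j(h)$, whose rows are $j=q,\dots,m$ and whose columns are the listed levels. Summing Lemma 8(2) over consecutive rows shows that it is Monge. Each entry takes constant time to evaluate. Run SMAWK, and compare each row minimum with $G_j(g)$, preferring $g$ in a tie. If there are no columns, the answer is always $g$.

The statement for fixed $j$ follows by reversing the order of the items. ∎

### The cubic algorithm

The lower limit in (5) depends on both $i$ and $j$, while Lemma 9 needs a common lower limit. However, the limit in (5) always equals one of
$$g_L=\max\{\mathrm{lo}(p,q),\tau(i,p)\}\qquad\text{and}\qquad g_R=\max\{\mathrm{lo}(p,q),\tau(q,j)\}.$$
The first does not depend on $j$, and the second does not depend on $i$. So we prepare the answers for both.

First tabulate $W$ and $E$. One scan of the levels in each direction suffices for each interval, so this takes $O(m^3)$ time. Then process the intervals in order of increasing length. For each interval do the following.

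1. **Solve the interval,** written as $[i,j]$. Enumerate its candidates of type (a). For each link $(p,q)$ inside it for which (5) is nonempty, look up the best level. Use the *left table* of $(i,p,q)$ if $\tau(i,p)\ge\tau(q,j)$, and the *right table* of $(p,q,j)$ otherwise. Store the smallest candidate found, together with its link if it has one.

2. **Build left tables.** Writing the interval as $[i,p]$, consider each link $(p,q)$ with $g_L\le\mathrm{hi}(p,q)$. Apply Lemma 9 with this $i$ and $g=g_L$. Store the answers for all $j\ge q$ as the left table of $(i,p,q)$.

3. **Build right tables.** Writing the interval as $[q,j]$, consider each link $(p,q)$ with $g_R\le\mathrm{hi}(p,q)$. Apply Lemma 9 with this $j$ and $g=g_R$. Store the answers for all $i\le p$ as the right table of $(p,q,j)$.

*Correctness.* Every table consulted in Step 1 was built for a shorter interval, and it minimizes over exactly the range (5). The term $C(i,p)+C(q,j)$ does not depend on $h$, so the table gives the smallest candidate for that link. By Lemma 7 and induction, Step 1 computes $(C(i,j),\tau(i,j))$.

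*Time.* Step 1 takes $O(m)$ time per interval, since there are at most $m+1$ levels and fewer than $2m$ links. Each table is indexed by a link and one further endpoint. So there are $O(m^2)$ tables, and each takes $O(m)$ time to build. The total is $O(m^3)$.

*Recovering the tree.* To build an optimal tree for $S(i,j,g)$ with $g\ge h:=\tau(i,j)$, first test the keys of $[i,j]$ with ranks in $[h+1,g]$, heaviest first. If the stored candidate has type (a), finish with a leaf. Otherwise make a cut separating its link $(p,q)$, and recurse on $S(i,p,h)$ and $S(q,j,h)$, as (5) permits.

By induction and (6), the cost is $C(i,j)-E(i,j,g)$, which is optimal by (2). Starting from $S(1,m,k)$, there are $O(m)$ calls of $O(m)$ time each. This proves the first statement of Theorem 1.

### Quadratic space

Store only the best candidate so far for each interval, and the values $W(1,j,h)$. From the latter, any $W(i,j,h)$ takes $O(1)$ time and any vector $E(i,j,\cdot)$ takes $O(m)$ time.

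Loop over $i=m,\dots,1$, and inside this loop over $p=i,\dots,m$. At step $(i,p)$, first finalize $[i,p]$ by considering its candidates of type (a). Then, for each link $(p,q)$ and each $j\ge q$, offer to $[i,j]$ its best candidate using that link. This order is valid: $[q,j]$ is already final because $q>i$, and all offers to $[i,p]$ were made at steps $(i,p')$ with $p'<p$.

Fix $i$ and $(p,q)$. Each row $j$ now has its own lower limit in (5), and we skip rows whose range is empty. We evaluate $G_j$ at the lower limit directly. The active levels above it form a suffix of the list of active levels, and this suffix is a union of $O(\log m)$ dyadic blocks of the list. For each block, run SMAWK on the rows that use it. This takes $O(m\log m)$ evaluations in total.

To evaluate an entry, sum (7):
$$G_j(h)=G_q(h)+(N(h)+1)\,W(q+1,j,h)+\sum_{q<y\le j,\ r(y)>h}\bigl(w(y)N(r(y))+A(r(y))\bigr).$$
The vectors $G_q$, $N$ and $A$ take $O(m)$ time to compute. The last term is a two-dimensional range sum over at most $m$ weighted points. A standard persistent segment tree returns it in $O(\log m)$ time after $O(m\log m)$ preprocessing.

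So each of the $O(m^2)$ choices of $i$ and a link takes $O(m\log^2m)$ time and $O(m\log m)$ reusable space. This completes the proof of Theorem 1. ∎

## 6. Subcubic time for bounded weights

If equality is the only allowed operator, Corollary 4 reduces the problem to sorting. So assume some inequality operator is allowed. Then any two keys are separated by an available cut.

We first bound the height of an optimal tree, in the spirit of the threshold arguments of [3, 4]. We then evaluate the recurrence of [3, 5] in blocks. The use of matrix products for interval recurrences goes back to Valiant [11].

**Lemma 10.** *If $u$ is an internal node twelve levels below a node $v$ in an optimal tree, then $w(u)\le w(v)/2$.*

*Proof.* Let $S$ and $Z$ be the sets of items reaching $v$ and $u$. Let $J$ be the interval determined by the cuts on the path from $v$ to $u$. Let $H$ be the set of keys in $J$ tested for equality on this path, above $u$. Then $|H|\le12$ and $Z=(S\cap J)\setminus H$.

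Build another tree for $S$ as follows.

- Use at most two cuts to decide whether the item lies in $J$. If it does not, continue with a copy of the old subtree at $v$.
- If it does, use at most one more cut to divide $H$ into parts of size at most six.
- On each side, test the keys of that part in their original order. Then continue with a copy of the old subtree at $u$.

Items of $Z$ reach a copy of $u$ after at most nine tests, so their depth falls by at least three. The depth of every other item rises by at most three. By optimality, $3w(Z)\le3(w(S)-w(Z))$. ∎

*Proof of Theorem 2.* Let the item weights lie in $[1,U]$. Let $T^*$ be an optimal tree for the perturbed weights that is heaviest-first in the sense of Corollary 4. It is also optimal for the original weights. Taking $\varepsilon\le1/m$, Lemma 10 bounds its height by
$$D=12\lceil\log_2(m(U+1))\rceil+12.$$
From here on we compute with the original weights, and use the perturbation only to order the keys.

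*The recurrence.* Let $S_t(i,j)$ be $[i,j]$ with its $t$ heaviest keys removed. Put $X_t(i,j)=\infty$ if $t>D$ or if this set is undefined or empty. Otherwise put $X_t(i,j)=0$ if the set is a singleton, and in all remaining cases put
$$X_t(i,j)=w(S_t(i,j))+\min\Bigl\{X_{t+1}(i,j),\ \min_{c\in\Gamma\cap[i,j-1]}\bigl(X_{a(c)}(i,c)+X_{t-a(c)}(c+1,j)\bigr)\Bigr\}.\tag{8}$$
Here $a(c)$ counts the removed keys that are at most $c$.

Every finite $X_t(i,j)$ is the cost of a tree for $S_t(i,j)$. Conversely, by induction from the root, each internal node of $T^*$ handles a set $S_t(i,j)$ with $t$ at most its depth, and makes one of the choices in (8). Hence $X_0(1,m)$ is the optimal cost.

*Evaluation in blocks.* Partition $[1,m]$ into consecutive blocks of size $B$, the last possibly shorter. Process pairs of blocks $P\le P'$ in order of increasing distance.

For each block $Q$ strictly between $P$ and $P'$, and each $a,b\in[0,D]$, compute
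$$\min_{c\in Q\cap\Gamma}\bigl(X_a(i,c)+X_b(c+1,j)\bigr)\qquad\text{for all }i\in P,\ j\in P'.$$
This is one $(\min,+)$ product of $B\times B$ matrices. Its entries belong to pairs of blocks at smaller distance, so they are already known. Finite entries are less than $m^2U$, so $\infty$ can be represented by $2m^2U$.

Next evaluate (8) for $(i,j)\in P\times P'$, by increasing $j-i$ and decreasing $t$. The removed keys divide $[i,j-1]$ into at most $D+1$ ranges on which $a(c)$ is constant. Each range consists of whole blocks strictly between $P$ and $P'$, and at most $2B$ further positions. Look up the minima for the whole blocks and examine the further positions directly.

Each state thus takes $O(m/B+DB)$ time. The $D$ heaviest keys of each interval, ordered both by weight and by position, are obtained from those of a one-shorter interval in $O(D)$ time. The total time is
$$O\bigl(D^2(m/B)^3B^{3-\delta}+m^2D\,(m/B+DB)\bigr)=O\bigl(D^2(m^3B^{-\delta}+m^2B)\bigr).$$
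Choosing $B=\lceil m^{1/(1+\delta)}\rceil$ gives the bound in the theorem. The tree is recovered by evaluating (8) directly at each of its $O(m)$ nodes.

*The two consequences.* For nonnegative integer weights, first replace $w(x)$ by $m^2w(x)+1$. In a tree with no unreached leaves, the leaf depths sum to less than $m^2$. So a tree optimal for the new weights is optimal for the old ones. If the weights are $n^{O(1)}$, all matrix entries are integers of size $B^{O(1)}$, because $B\ge\sqrt m$.

For $N\times N$ matrices with polynomially bounded integer entries, Alman and Vassilevska Williams [2, Theorem 2] compute the $(\min,+)$ product deterministically in $O(N^{2.9995})$ time. This already gives $O(n^{2.9996})$. Saha and Ye [9, Theorem 1.3] improve the product to deterministic time $\tilde O(N^{2.9963432})$. Taking $\delta=0.0036$ gives statement 1.

For real entries, [2, Theorem 2] gives a Las Vegas product in expected time $O(N^{2.998})$. Taking $\delta=0.002$ gives statement 2. ∎

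It remains open whether $O(n^{3-c})$ time, for a constant $c>0$, is possible with no restriction on the weights, and whether Knuth's $O(n^2)$ bound can be matched.
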